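\documentclass{amsproc}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\I{{\mathcal I}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}

\begin{document}

\title{Interlaced processes on the circle, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metcalfe, O'Connell and Warren showed that a deterministic rule turns
non-colliding Brownian motions on the circle into a second, interlaced copy
of the same process. We deduce this from Donsker's theorem and the fact that
one step of the rule permutes a finite set. No theory of reflected diffusions
is needed. We also give short proofs of their couplings of random walks, and
of the determinantal structure of their bead model on the cylinder.
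\end{abstract}

\maketitle

\section{Introduction}

A commutation relation between Markov kernels is easiest to understand when it
comes from a bijection. In this paper we take this view of the couplings of
interlaced particles on the circle found by Metcalfe, O'Connell and
Warren~\cite{mow}. The hardest of these concerns Brownian motions, and we
show that it too comes from a bijection, between finite sets of lattice paths.

We first describe the processes. Let $n\ge2$; for a single particle the
couplings are translations. Extend each $x\in\R^n$ by $x_{i+n}=x_i+2\pi$,
write $|x|=x_1+\cdots+x_n$, and set
$$A=\{x\in\R^n:\ x_i\le x_{i+1}\text{ for all }i\},\qquad
h(x)=\prod_{1\le j<k\le n}|e^{\ii x_j}-e^{\ii x_k}|.$$
For $r\in(0,2\pi)$, write $y\preceq_r x$ if $y_i\le x_i\le y_{i+1}$ for all $i$
and $|x|-|y|=r$. Let $\ell_r(y,dx)$ be the measure $dx_1\cdots dx_{n-1}$ on
$\{x:y\preceq_r x\}$. We shall see that $\ell_rh=\gamma_rh$ for a constant
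$\gamma_r$, so that
$$P_r(y,dx)=\frac{h(x)}{\gamma_rh(y)}\,\ell_r(y,dx)$$
is a Markov kernel. Its chain is the {\em $r$-interlacing random walk}. The
{\em $h$-Brownian motion} is the Doob transform by $h$ of standard Brownian
motion killed on leaving $A$. Starting points on the boundary of $A$ are
included by continuity, as explained in Section~2.

Given a continuous path $x(\cdot)$ in $A$ and a point $y(0)\preceq_s x(0)$,
the path $y(\cdot)=\Gamma_{y(0)}x$ is defined by
\begin{equation}\label{gamma}
y_i(t)-y_i(0)=x_i(t)-x_i(0)+\theta_{i-1}(t)-\theta_i(t),
\qquad x_i(t)\le y_{i+1}(t).
\end{equation}
Here $\theta_i=\theta_{i+n}$ is continuous and non-decreasing, starts from
zero, and increases only when $x_i=y_{i+1}$. For random walks there are two
analogous rules, a pushing rule $\phi$ and a blocking rule $\psi$, which are
recalled in Section~3. The following theorem contains Propositions 3.1, 3.5
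and 4.3 of~\cite{mow}.

\begin{thm}\label{main}
Let $r,s\in(0,2\pi)$ and $y\in A$. Let $Y(0)=y$, let $X(0)$ have law
$P_s(y,\cdot)$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $X$ is an $r$-interlacing random walk and
$Y(k+1)=\phi_{Y(k),X(k+1)}(X(k))$;
\item[(b)] the same, with $r<s$ and with $\psi$ in place of $\phi$;
\item[(c)] $X$ is an $h$-Brownian motion and $Y=\Gamma_yX$.
\end{itemize}
Then $Y$ is a Markov process with the same transition probabilities as $X$.
For each $T$, the law of $X(T)$ given $(Y(t),\,t\le T)$ is $P_s(Y(T),\cdot)$.
\end{thm}

The proof of (c) in~\cite{mow} projects onto a hyperplane and changes
coordinates to obtain an obliquely reflected Brownian motion in a simplex. It
then applies Williams' duality theorem for skew-symmetric
reflection~\cite{williams}, and extends the resulting time reversal to the
local times and to a killed auxiliary process. We replace all of this by two
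observations. First, if one coordinate of $x$ makes a lattice step, then so
does one coordinate of $y$, and the first step can be recovered from the
second and the new gaps between particles. So, when the initial gaps are
uniform, simple random walk is mapped to simple random walk, and hence
Brownian motion to Brownian motion. Second, given interlacing at the
appropriate end of the time interval, $x$ stays in $A$ exactly when $y$ does.

The passage from lattice paths to Brownian motion is the method of
Pitman~\cite{pitman}. It was used for Burke's theorem by O'Connell and
Yor~\cite{oy}, whose result is the model for Proposition~\ref{burke} below,
and for interlaced paths on the line by T\'oth and Vet\H o~\cite{tv}.
Bijections related to the discrete couplings appear in the cylindric RSK
correspondences of Neyman, Elizalde and Dobner~\cite{neyman,elizalde,dobner};
in particular, \cite{elizalde} treats walks with steps of both signs. For
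other periodic and affine Pitman transforms see~\cite{cgs,bd}, and for bead
models on the torus see~\cite{johnston}. We know of no earlier proof of (c)
other than the original one.

In Section~2 we derive the properties of $P_r$ from a single determinant, and
reduce Theorem~\ref{main} to a statement about unweighted paths. Section~3
treats random walks. Section~4 treats Brownian motions, and the same count
gives the coupling on the discrete circle, \cite[Proposition~1.2]{mow}. In
Section~5 the determinant of Section~2 yields the results on the bead model,
\cite[Theorem~5.2 and Corollary~5.3]{mow}. No result of~\cite{mow} is assumed,
and the arguments we keep from that paper are identified as they occur.

\section{The interlacing kernel and random reflections}

A point $x\in A$ is a labelling of the configuration
$\{e^{\ii x_1},\dots,e^{\ii x_n}\}$. The other labellings are obtained by
iterating the shift $x\mapsto(x_2,\dots,x_{n+1})$ or its inverse. Let $q>0$
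and let $y$ be an interior point of $A$. Given a second configuration, label
it so that $y_1\le x_1\le\dots\le x_n<y_1+2\pi$, and put
$$\I_q(y,x)=q^{|x|-|y|}\,\one\{y_j\le x_j<y_{j+1}\text{ for all }j\}.$$
For $q\ne1$, set
$$\nu=\frac{n-1}2,\qquad \beta=\log q+\ii\nu,\qquad c=e^{2\pi\beta},\qquad
f(u)=\frac{e^{\beta(u\bmod2\pi)}}{1-c}.$$
The next formula is \cite[Lemma~5.1]{mow}. Cutting the circle at a particle
reduces it to the familiar interlacing determinant on the line
(see~\cite{warren}).

\begin{lem}\label{det}
For any labelling of $x$,
$$\I_q(y,x)=(1-c)\,e^{\ii\nu(|y|-|x|)}\det\bigl(f(x_j-y_k)\bigr)_{j,k=1}^n.$$
\end{lem}

\begin{proof}
A shift of the labels of $x$ multiplies both the exponential and the
determinant by $(-1)^{n-1}$, so we may use the labelling above. Then
$$e^{-\beta(x_j-y_k)}f(x_j-y_k)=\one\{y_k\le x_j\}+\frac c{1-c}.$$
Multiplying the first column of this matrix by $1-c$ makes it a column of
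ones, which we use to remove the constant from the other columns. Subtracting
from each column its successor leaves $\one\{y_k\le x_j<y_{k+1}\}$. This
matrix is the identity if each arc $[y_k,y_{k+1})$ contains one point, and has
two equal rows otherwise.
\end{proof}

We will use Andr\'eief's identity: for a finite measure $\sigma$ on an
interval and bounded measurable functions $u_j,v_j$,
$$\int_{x_1<\dots<x_n}\det(u_j(x_k))\det(v_j(x_k))\prod_k\sigma(dx_k)
=\det\Bigl(\int u_jv_k\,d\sigma\Bigr).$$
We also need two standard facts about $U(n)$ (see~\cite{faraut}). For
$\lambda_1<\dots<\lambda_n$ in $\Z+\nu$, let
$D_\lambda(x)=\det(e^{\ii\lambda_jx_k})$. If $\rho=(-\nu,1-\nu,\dots,\nu)$,
then Vandermonde's formula gives $D_\rho=\ii^{n(n-1)/2}h$ on $A$. The first
fact is that the irreducible characters are $\chi_\lambda=D_\lambda/D_\rho$,
and that their span is dense in the continuous class functions. To state the
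second, let $p_r(y,\cdot)$ be the law of the spectrum of
$$\mathrm{diag}(e^{\ii y_1},\dots,e^{\ii y_n})\;M\,
\mathrm{diag}(1,\dots,1,e^{\ii r})\,M^*,$$
where $M$ is Haar distributed. Then the product formula for characters reads
\begin{equation}\label{prod}
p_r\chi_\lambda=\frac{\chi_\lambda(0,\dots,0,r)}{\chi_\lambda(0)}\,\chi_\lambda.
\end{equation}
The following description of $p_r$ is due to Forrester and Rains~\cite{fr}. As
in~\cite{mow} we compare actions on characters, but we avoid evaluating the
eigenvalues by letting the particles come together.

\begin{prop}\label{kernel}
In the interior of $A$ we have $\ell_rh=\gamma_rh$, where
$\gamma_r=|1-e^{\ii r}|^{n-1}/(n-1)!$. On forgetting labels, $P_r$ becomes
$p_r$.
\end{prop}

\begin{proof}
Lemma~\ref{det} and Andr\'eief's identity on $[y_1,y_1+2\pi)$ give
\begin{equation}\label{laplace}
\int_0^{2\pi}q^r\,\ell_rD_\lambda(y)\,dr
=(1-c)\,D_\lambda(y)\prod_j\int_0^{2\pi}e^{\ii(\lambda_j-\nu)u}f(u)\,du .
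\end{equation}
Since $\ell_rD_\lambda(y)$ is continuous in $r$, uniqueness of Laplace
transforms shows that $D_\lambda$ is an eigenfunction of each $\ell_r$. Thus
$\ell_rh=\gamma_rh$ for some $\gamma_r>0$, and $\chi_\lambda$ is an
eigenfunction of $P_r$.

Now let $y\to0$. Interlacing forces $P_r(y,\cdot)$ to concentrate at
$(0,\dots,0,r)$, so the eigenvalues of $P_r$ are those in (\ref{prod}). This
identifies the two kernels. In the same limit, $h(y)\sim V(y)$ and
$h(x)\sim|1-e^{\ii r}|^{n-1}V(x_1,\dots,x_{n-1})$ uniformly over
$y\preceq_rx$, where $V$ is the Vandermonde determinant. Integrating the
latter determinant column by column over $y_j\le x_j\le y_{j+1}$ gives
$V(y)/(n-1)!$, and hence the value of $\gamma_r$.
\end{proof}

Fix $T$. For random walks, let
$W_x=\ell_r(x,dx^1)\cdots\ell_r(x^{T-1},dx^T)$ and $\kappa=\gamma_r^T$. For
Brownian motion, let $W_x$ be Wiener measure started from $x$, restricted to
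paths which stay in $A$ during $[0,T]$, and let $\kappa=e^{-n(n^2-1)T/24}$. In
both cases the process started from an interior point $x$ has density
$h(X(T))/(\kappa h(x))$ with respect to $W_x$.

\begin{lem}\label{doob}
Theorem~\ref{main} holds for an interior point $y$ provided that, for each
$T$, the map $X\mapsto(Y,X(T))$ carries
\begin{equation}\label{key}
\int\ell_s(y,dx)\,W_x(dX)\qquad\text{to}\qquad W_y(dY)\,\ell_s(Y(T),dx').
\end{equation}
\end{lem}

\begin{proof}
Multiply both measures by $h(x')/(\kappa\gamma_sh(y))$, where $x'=X(T)$. The
first becomes the law of $X$. The second becomes
$\frac{h(Y(T))}{\kappa h(y)}W_y(dY)\,P_s(Y(T),dx')$.
\end{proof}

Boundary points need no separate argument. A point of $A$ is determined,
continuously, by its configuration and its coordinate sum. Hence
Proposition~\ref{kernel} extends $P_r$ to a weakly continuous kernel on all of
$A$. The same is true of the law of $h$-Brownian motion, since this is the
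eigenvalue process of Brownian motion on $U(n)$~\cite{dyson,hw}. These
extensions define the processes started on the boundary. The maps
$\phi,\psi,\Gamma$ will be seen to be jointly continuous in all their
arguments, so Theorem~\ref{main} passes from interior points to their limits.

\section{Couplings of random walks}

One version of Skorohod's lemma will serve for both $\psi$ and $\Gamma$. The
fixed point formulation is that of Harrison and Reiman~\cite{hr}.

\begin{lem}\label{sk}
Let $T\ge0$, and let $z_i$, $i\in\Z/n\Z$, be continuous functions on $[0,T]$
whose sum is a constant $L>0$. Then the equations
\begin{equation}\label{fix}
\theta_i(t)=\sup_{t'\le t}\bigl(\theta_{i+1}(t')-z_i(t')\bigr)^+
\end{equation}
have a unique continuous solution. It is reached from zero in finitely many
iterations, and depends continuously on $z$ in the uniform norm.
\end{lem}

\begin{proof}
Write the equations as $\theta=S\theta$. By induction,
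$$(S^k\theta)_i(t)=\max\Bigl\{(S^{k-1}0)_i(t),\
\sup_{t\ge t_0\ge\dots\ge t_{k-1}\ge0}
\Bigl[\theta_{i+k}(t_{k-1})-\sum_{j=0}^{k-1}z_{i+j}(t_j)\Bigr]\Bigr\}.$$
Choose $\delta>0$ so that each $z_i$ varies by less than $L/(2n)$ on intervals
of length $\delta$, and cut the sum into blocks of $n$ terms. A block whose
times span at most $\delta$ contributes at least $L/2$, and at most $T/\delta$
blocks have a larger span. So the sum tends to infinity with $k$, uniformly in
the times and over a neighbourhood of $z$. Hence $S^k\theta=S^{k-1}0$ for
large $k$. Taking $\theta=0$ gives existence and continuity, and taking
$\theta$ to be any solution gives uniqueness.
\end{proof}

For $u,v\in A$ with $|v|=|u|+r+s$, consider the box and the hyperplanes
$$B=\prod_{i=1}^n\bigl[\max(u_i,v_{i-1}),\,\min(u_{i+1},v_i)\bigr],\qquad
H_a=\{x:|x|=|u|+a\}.$$
Then $u\preceq_sx\preceq_rv$ means that $x\in B\cap H_s$, and
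$u\preceq_rw\preceq_sv$ means that $w\in B\cap H_r$. The pushing rule
$w=\phi_{u,v}(x)$ is
$$w_i=\max(u_i,v_{i-1})+\min(u_{i+1},v_i)-x_i.$$
For $r<s$, the blocking rule $w=\psi_{u,v}(x)$ is defined by requiring that
\begin{equation}\label{block}
\eta_{i+1}-\eta_i=u_{i+1}+v_i-x_i-w_{i+1},\qquad\min(\eta_i,\,x_i-w_i)=0
\end{equation}
for some $n$-periodic sequence $\eta$. (In the notation of~\cite{mow},
$r_i=\eta_i$ and $l_i=x_i-w_i$.) In the next proof, the treatment of $\phi$
and the use of integer Jacobians are taken from~\cite{mow}.

\begin{prop}\label{volume}
Each of $\phi_{u,v}$ and $\psi_{u,v}$ is a volume-preserving bijection from
$B\cap H_s$ to $B\cap H_r$.
\end{prop}

\begin{proof}
The map $\phi_{u,v}$ is reflection through the centre of $B$, and the
coordinates of the centre sum to $(|u|+|v|)/2$. This proves the first claim.

For the second, summing (\ref{block}) gives $|x|+|w|=|u|+|v|$. Put
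$z_i(x)=x_i+x_{i+1}-u_{i+1}-v_i$. Eliminating $w$, or $x$, from (\ref{block})
leaves respectively
$$\eta_{i+1}=(\eta_i-z_i(x))^+,\qquad\text{or}\qquad
\eta_i=(\eta_{i+1}+z_i(w))^+ .$$
For $x\in H_s$ and $w\in H_r$ we have $\sum z_i(x)=-\sum z_i(w)=s-r>0$. By
Lemma~\ref{sk} with $T=0$ (reversing the indices in the first case), each
system has a unique solution. So (\ref{block}) is a bijection from $H_s$ to
$H_r$. Both it and its inverse are continuous and piecewise affine, with
finitely many pieces and integer linear parts. The Jacobians are therefore
$\pm1$.

Suppose that $x\in B$. If $w_{i+1}\ne x_{i+1}$, then $\eta_{i+1}=0$, and so
$$x_{i+1}>w_{i+1}\ge u_{i+1}+v_i-x_i\ge\max(u_{i+1},v_i).$$
Thus $w\in B$. Conversely, suppose that $w\in B$. If $x_i\ne w_i$, then
$\eta_i=0$, and so
$w_i<x_i\le u_{i+1}+v_i-w_{i+1}\le\min(u_{i+1},v_i)$. Thus $x\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
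By Proposition~\ref{volume}, replacing $x$ by $w$ carries
$\ell_s(u,dx)\ell_r(x,dv)$ to $\ell_r(u,dw)\ell_s(w,dv)$. Replacing
$X(0),\dots,X(T-1)$ in turn by $Y(1),\dots,Y(T)$ gives (\ref{key}).
\end{proof}

The same proof works on the lattice $(2\pi/N)\Z^n$, with $r,s$ multiples of
$2\pi/N$ and $\ell_r$ a counting measure, because both rules and their
inverses preserve this lattice. One replaces $h(x)$ by $h(\bar x)$, where
$\bar x_j=(Nx_j+2\pi j)/(N+n)$. To see that this is an eigenfunction of every
$\ell_r$, note that interlacing becomes $\bar y_j\le\bar x_j<\bar y_{j+1}$.
Then derive (\ref{laplace}) for $\lambda=\rho$ with counting measure on $N+n$
equally spaced points, and compare powers of $q$.

\section{Couplings of Brownian motions}

To begin with we ignore the alcove. Fix $T>0$ and let
$$L=2\pi-s,\qquad\Sigma=\{\xi\in[0,\infty)^n:\ \xi_1+\dots+\xi_n=L\}.$$
Consider (\ref{gamma}) for an arbitrary continuous path $x$ in $\R^n$,
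assuming only that the $n$-periodic {\em gaps} $\xi_i=y_{i+1}-x_i$ satisfy
$\xi(0)\in\Sigma$. Write $b=x-x(0)$ and $\hat b=y-y(0)$ for the increments.
Then
$$\xi_i=z_i-\theta_{i+1}+\theta_i,\qquad\text{where}\quad
z_i=\xi_i(0)+b_{i+1}-b_i.$$
Skorohod's lemma \cite[Lemma VI.2.1]{ry} states that, if $w$ is continuous and
$w(0)\ge0$, then $\sup_{t'\le t}(-w(t'))^+$ is the only continuous
non-decreasing function which starts from zero, makes $w$ non-negative when
added to it, and increases only when that sum vanishes. So (\ref{gamma}) is
equivalent to (\ref{fix}); the condition $\theta(0)=0$ follows from
$z(0)\ge0$ and uniqueness at time zero. By Lemma~\ref{sk} there is a unique
solution, and
$$\Psi:\ (\xi(0),b)\longmapsto(\xi(T),\hat b)$$
is a continuous map from $\Sigma\times C_0$ to itself. Here $C_0$ is the space
of continuous paths $[0,T]\to\R^n$ starting from zero.

The main step is the following. A {\em step} is a linear motion of one
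coordinate by $\pm\eps$, the others being fixed. Suppose that $L/\eps$ is an
integer, and let $\Sigma_\eps=\Sigma\cap\eps\Z^n$.

\begin{lem}\label{step}
If the gaps are $\xi\in\Sigma_\eps$ and $x_j$ makes a step, then one
coordinate $y_i$ makes a step of the same sign, leaving gaps
$\xi'\in\Sigma_\eps$. For each sign, $(\xi,j)\mapsto(\xi',i)$ is a permutation
of $\Sigma_\eps\times\Z/n\Z$.
\end{lem}

\begin{proof}
We exhibit the solution of (\ref{gamma}), and recover $j$ from $(\xi',i)$.
Undoing the two steps then recovers $\xi$, so the map is injective.

Let $x_j$ move up. If $\xi_j>0$, then $\theta$ is constant and $y_j$ moves up.
If $\xi_j=0$, then $\theta_j$ grows by $\eps$ and $y_{j+1}$ moves up instead.
Thus $j=i$ when $\xi'_{i-1}>0$, and $j=i-1$ when $\xi'_{i-1}=0$.

Let $x_j$ move down, and let $i\le j$ be the largest index with
$\xi_{i-1}>0$. As $L>0$, we have $i>j-n$. Then $\theta_i,\dots,\theta_{j-1}$
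grow by $\eps$ and $y_i$ moves down. Afterwards
$\xi'_i=\dots=\xi'_{j-1}=0<\xi'_j$. Thus $j$ is the least index $j\ge i$ with
$\xi'_j>0$.
\end{proof}

\begin{prop}\label{burke}
The map $\Psi$ preserves the product of the uniform measure on $\Sigma$ and
Wiener measure on $C_0$.
\end{prop}

\begin{proof}
Take $\eps=L/N$, and let $C_\eps\subset C_0$ be the set of paths made of
$\lceil nT/\eps^2\rceil$ steps of equal duration. Undoing the steps one at a
time, last first, we see from Lemma~\ref{step} that $\Psi$ permutes the finite
set $\Sigma_\eps\times C_\eps$. It therefore preserves the uniform law on this
set. A uniformly chosen step has mean zero and covariance $\eps^2I/n$, so by
Donsker's theorem these laws converge weakly, as $N\to\infty$, to the stated
product. The result follows because $\Psi$ is continuous.
\end{proof}

We now restore the alcove. Inequalities between vectors are understood
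coordinatewise. The implication from (i) to (ii) below appears in~\cite{mow};
it shows that $y(t)\preceq_sx(t)$ at all times when $y=\Gamma_{y(0)}x$, as is
required there.

\begin{lem}\label{alcove}
For a solution of (\ref{gamma}) on $[0,T]$, the following are equivalent:
\begin{itemize}
\item[(i)] $y(0)\le x(0)$, and $x$ stays in $A$;
\item[(ii)] $y(t)\le x(t)$ for all $t$;
\item[(iii)] $y(T)\le x(T)$, and $y$ stays in $A$.
\end{itemize}
\end{lem}

\begin{proof}
Under (ii) we have $y_i\le x_i\le y_{i+1}$ throughout, which gives (i) and
(iii). For the converses, consider an interval of time on which
$$d_i=x_i-y_i=d_i(0)+\theta_i-\theta_{i-1}$$
is negative. If $x$ stays in $A$, then $y_i>x_i\ge x_{i-1}$ on this interval,
so $\theta_{i-1}$ is constant and $d_i$ does not decrease. Hence $d_i$ cannot
become negative if $d_i(0)\ge0$. If $y$ stays in $A$, then
$x_i<y_i\le y_{i+1}$ on this interval, so $\theta_i$ is constant and $d_i$
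does not increase. Hence $d_i$, once negative, is still negative at time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $y$, and give $(\xi(0),b)$ the product of $d\xi_1\cdots d\xi_{n-1}$ and
Wiener measure. By Proposition~\ref{burke}, $(\xi(T),\hat b)$ has the same
distribution. We have
$$X_i=y_{i+1}-\xi_i(0)+b_i,\qquad Y=y+\hat b,\qquad
X_i(T)=Y_{i+1}(T)-\xi_i(T).$$
Restricted to the event (i), the distribution of $X$ is therefore the first
measure in (\ref{key}). Restricted to the event (iii), the distribution of
$(Y,X(T))$ is the second. These are the same event, so Lemma~\ref{doob}
applies.
\end{proof}

If we use only downward steps and take no limit, we obtain the coupling on the
discrete circle. Label configurations of $n<N$ distinct points of $\Z/N\Z$ by
increasing sequences with $k_{j+n}=k_j+N$, and put $\Delta(k)=h(2\pi k/N)$.
Let $Q(k,k')$ be a constant multiple of $\Delta(k')/\Delta(k)$ when $k'$
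arises by advancing one particle by one site. Let $M(l,k)$ be a constant
multiple of $\Delta(k)/\Delta(l)$ when $k_j<l_j\le k_{j+1}$ for all $j$. Both
vanish otherwise. By the end of Section~3, the constants can be chosen to make
these kernels Markov. The rule is that when $k_j$ advances, so does $l_i$,
where $i\ge j$ is the least index with $l_i<k_{i+1}$ after the move of $k_j$.

\begin{prop}
Fix $l(0)$, and let $k(\cdot)$ be a $Q$-chain with initial law
$M(l(0),\cdot)$. Then $l(\cdot)$ is a $Q$-chain, and the law of $k(T)$ given
$l(0),\dots,l(T)$ is $M(l(T),\cdot)$.
\end{prop}

\begin{proof}
Put $x_j=-k_{-j}-j$ and $y_j=1-l_{-j}-j$, with $N-n$ playing the role of
$2\pi$. Then $\xi_j=k_{-j}-l_{-j-1}$ and $x_j-y_j=l_{-j}-k_{-j}-1$, and the
particles $k_j$ are in strict order exactly when $x\in A$. The sum $L$ of the
gaps is conserved. If $L=0$, the two configurations coincide at all times. If
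$L>0$, the rule is the downward step of Lemma~\ref{step}. So, by
Lemmas~\ref{step} and~\ref{alcove}, it is a bijection from non-colliding paths
$k(\cdot)$ with $M(l(0),k(0))>0$ to pairs consisting of a non-colliding path
$l(\cdot)$ from $l(0)$ and a point $k(T)$ with $M(l(T),k(T))>0$. The
probability of such a path $k(\cdot)$, and the asserted probability of its
image, both telescope to the same multiple of $\Delta(k(T))/\Delta(l(0))$.
\end{proof}

\section{The bead model}

Label configurations by increasing angles in $[0,2\pi)$. For $q>0$, let
$\alpha$ be the law of the stationary Markov chain $(x^r,\ r\in\Z)$ with
kernel
$$m_q=c_q^{-1}\int_0^{2\pi}|1-e^{\ii r}|^{n-1}q^r\,p_r\,dr,\qquad
c_q=\int_0^{2\pi}|1-e^{\ii r}|^{n-1}q^r\,dr,$$
and with the invariant law $(2\pi)^{-n}h(x)^2dx$ induced by Haar measure.

\begin{thm}\label{bead}
For $q\ne1$, the density of $(x^1,\dots,x^m)$ under $\alpha$ is
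$$Z_m^{-1}\det\bigl(e^{\ii(j-1)x^1_k}\bigr)
\prod_{r=1}^{m-1}\det\bigl(f(x^{r+1}_k-x^r_j)\bigr)\,
\det\bigl(e^{-\ii(j-1)x^m_k}\bigr),$$
where $Z_m=(2\pi)^n\bigl(c_q/((n-1)!\,(1-c))\bigr)^{m-1}$.
\end{thm}

\begin{proof}
By Proposition~\ref{kernel}, for every $q>0$ the density is
\begin{equation}\label{density}
(2\pi)^{-n}\bigl((n-1)!/c_q\bigr)^{m-1}\,h(x^1)h(x^m)
\prod_{r=1}^{m-1}\I_q(x^r,x^{r+1}).
\end{equation}
Insert Lemma~\ref{det} and
$h(x^1)h(x^m)=D_\rho(x^1)\overline{D_\rho(x^m)}$. The phases telescope to
$e^{\ii\nu(|x^1|-|x^m|)}$, which changes $\rho_j$ to $j-1$ in the two outer
determinants.
\end{proof}

\begin{cor}
For every $q>0$, the points of $\alpha$ form a determinantal process on
$\Z\times[0,2\pi)$. With $g_k=\ii(k-\nu)-\log q$, its kernel is
$$K(r,a;s,b)=\begin{cases}
\displaystyle\frac1{2\pi}\sum_{k=0}^{n-1}g_k^{r-s}e^{\ii k(b-a)},&r\ge s,\\[3mm]
\displaystyle-\frac1{2\pi}\sum_{k\in\Z\setminus\{0,\dots,n-1\}}
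g_k^{r-s}e^{\ii k(b-a)},&r<s.\end{cases}$$
Here the series is summed symmetrically, and $0^0=1$.
\end{cor}

Instead of quoting the Eynard--Mehta theorem~\cite{em}, we give its
linear-algebra proof (compare~\cite{johansson,br}) in a form which uses only
finite matrices.

\begin{proof}
Let $q\ne1$. Since $\int_0^{2\pi}f(u)e^{-\ii ku}du=1/g_k$, the convolution
powers of $f$ are given, for $u\notin2\pi\Z$, by
$f^{*d}(u)=(2\pi)^{-1}\sum_{k\in\Z}g_k^{-d}e^{\ii ku}$. Take distinct points
$(r_u,a_u)$, $1\le u\le p$; by stationarity we may assume $1\le r_u\le m$. On
level $r$, replace Lebesgue measure by
$\sigma_r=da+\sum_{u:r_u=r}t_u\delta_{a_u}$. The correlation function at these
points is the coefficient of $t_1\cdots t_p$ in the integral of the density of
Theorem~\ref{bead}. By Andr\'eief's identity this integral is
$\det G(t)/\det G(0)$, where, for $0\le j,k<n$,
$$G_{jk}(t)=\int e^{\ii jb_1}f(b_2-b_1)\cdots f(b_m-b_{m-1})\,e^{-\ii kb_m}
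\prod_{r=1}^m\sigma_r(db_r).$$
In particular $G(0)=2\pi\,\mathrm{diag}(g_k^{1-m})$. Let
$\tau=\mathrm{diag}(t_u)$ and
$$U_{ju}=g_j^{1-r_u}e^{\ii ja_u},\quad V_{uk}=g_k^{r_u-m}e^{-\ii ka_u},\quad
F_{uv}=\one\{r_u<r_v\}\,f^{*(r_v-r_u)}(a_v-a_u).$$
The terms of $G(t)$ which use exactly $d\ge1$ atoms sum to
$U\tau(F\tau)^{d-1}V$. As $F\tau$ is nilpotent,
$G(t)=G(0)+U\tau(I-F\tau)^{-1}V$ and $\det(I-F\tau)=1$. The identity
$\det(I+CD)=\det(I+DC)$ now gives
$$\frac{\det G(t)}{\det G(0)}=\det\bigl(I+(VG(0)^{-1}U-F)\tau\bigr).$$
The coefficient of $t_1\cdots t_p$ is $\det(VG(0)^{-1}U-F)$, and the entries
of this matrix are $K(r_u,a_u;r_v,a_v)$ for almost every choice of the points.

Finally let $q\to1$. The density (\ref{density}) converges boundedly. For
fixed $r,s$ the kernel converges uniformly, because the $k$th term of the
series differs from its limit by $O(|\log q|/(k-\nu)^2)$.
\end{proof}

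\end{document}
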